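# A one-swap proof of the Ferber–Shapira theorem on Property B

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferber and Shapira proved that a non-2-colorable $n$-uniform hypergraph with the fewest possible pairs of edges meeting in exactly one vertex contains the complete $n$-uniform hypergraph on $2n-1$ vertices. Their proof relies on Bollobás's two families theorem and its equality case. We give a short, self-contained proof that instead compares two vertex orderings differing by one swap. The argument also extends to non-uniform hypergraphs.

## 1. Introduction

Hypergraphs are finite, and an *$n$-graph* is a hypergraph whose edges all have size $n\ge 1$. A hypergraph is *2-colorable*, or has *Property B*, if its vertices can be colored red and blue with no monochromatic edge. An ordered pair of edges $(X,Y)$ is *simple* if $|X\cap Y|=1$. Let $m_2(\mathcal H)$ be the number of simple pairs of $\mathcal H$.

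Lovász [6, Problem 13.33] observed that every non-2-colorable $n$-graph has a simple pair. The complete $n$-graph $K^n_{2n-1}$ on $2n-1$ vertices is not 2-colorable and has $n\binom{2n-1}{n}$ simple pairs. The following theorem shows that it is extremal.

**Theorem 1 (Ferber and Shapira [5]).** *If an $n$-graph $\mathcal H$ is not 2-colorable, then*
$$m_2(\mathcal H)\ge n\binom{2n-1}{n}.$$
*If equality holds, then $\mathcal H$ contains a copy of $K^n_{2n-1}$.*

**Previous work.** The inequality is implicit in the work of Pluhár [7]. The statement about equality is the main theorem of [5], and the proof given there is the only one I know of. It first uses Pluhár's random ordering argument to show that no ordering separates two simple pairs, in the sense defined below. It then

1. bounds the number of simple pairs with a given second edge;
2. selects representative pairs to form a large auxiliary system of set pairs;
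3. verifies, by constructing further orderings, that this system satisfies the hypotheses of Bollobás's two families theorem [2];
4. quotes both Bollobás's inequality and the characterization of equality in it, which supplies the complete hypergraph.

**What is new.** We keep the opening averaging argument, proved in full as Step 1, and dispense with all four later stages. In their place, one swap shows that the common vertex of a simple pair can be exchanged for another vertex of the pair (Step 2). It follows at once that the union of the pair spans $K^n_{2n-1}$ (Step 3). No set-pair inequality is quoted or reproved, and no outside result is needed. Section 2 is the entire proof. Section 3 extends it to edges of arbitrary sizes.

The coloring in Step 1 is a standard form of Pluhár's greedy coloring; see [1, 3]. Comparing nearby permutations is a familiar way to settle equality cases in Sperner theory; see [4] for the permutation method in that setting.

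## 2. Proof of Theorem 1

An ordering of the vertices *separates* a pair of edges $(X,Y)$ *at $v$* if $v$ is both the last vertex of $X$ and the first vertex of $Y$. In that case $X\cap Y=\{v\}$, so the pair is simple.

**Step 1.** *The inequality holds, and if it is an equality, every ordering separates exactly one pair.*

Given an ordering, color a vertex red if it is the last vertex of some edge, and blue otherwise. No edge is entirely blue, so some edge $Y$ is entirely red. The first vertex of $Y$ is then the last vertex of some edge $X$. Thus every ordering separates at least one pair.

A uniformly random ordering separates a given simple pair with probability
$$\frac{(n-1)!\,(n-1)!}{(2n-1)!}=\frac1N,\qquad\text{where } N=n\binom{2n-1}{n}.$$
So the average number of separated pairs is $m_2(\mathcal H)/N$. This average is at least $1$, and it equals $1$ only if every ordering separates exactly one pair.

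From now on, assume that equality holds.

**Step 2.** *If $X,Y$ are edges with $X\cap Y=\{y\}$, and $z\in Y\setminus\{y\}$, then $(X\setminus\{y\})\cup\{z\}$ is an edge.*

Let $A=X\setminus\{y\}$, and let $R$ be the set of vertices outside $A\cup\{y,z\}$. Fix orders on $A$ and $R$, and consider the two orderings
$$\sigma=(A,\ y,\ z,\ R),\qquad \tau=(A,\ z,\ y,\ R).$$
The ordering $\sigma$ separates $(X,Y)$ at $y$, and hence separates no other pair. The ordering $\tau$ separates some pair $(X',Y')$, say at $v$.

- Suppose $v\notin\{y,z\}$. The same vertices precede $v$ in both orderings, so $\sigma$ also separates $(X',Y')$ at $v\ne y$. This is a contradiction.
- Suppose $v=y$. Then $y\in Y'\subseteq\{y\}\cup R$, so $\sigma$ separates $(X,Y')$. But $Y'\neq Y$, since $z\notin Y'$. This is again a contradiction.

Hence $v=z$, and so
$$z\in X'\subseteq A\cup\{z\}.\tag{1}$$
Both $X'$ and $A\cup\{z\}$ have $n$ elements, so $A\cup\{z\}=X'$ is an edge.

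**Step 3.** *If $U$ is the union of a simple pair, then every $n$-subset of $U$ is an edge.*

Call a listing $u_1,\dots,u_{2n-1}$ of $U$ *good* if its first $n$ vertices form an edge and its last $n$ vertices form an edge. By the choice of $U$, a good listing exists.

Swapping two adjacent entries of a good listing keeps it good. Indeed, a swap not involving $u_n$ changes neither edge. A swap of $u_n$ with a neighbor $z$ leaves the edge containing $z$ unchanged. In the other edge it replaces $u_n$ by $z$, which gives an edge by Step 2.

Adjacent swaps generate all permutations, so every listing of $U$ is good. Any $n$-subset of $U$ can be listed first, and is therefore an edge.

A simple pair exists by Step 1, so $\mathcal H$ contains $K^n_{2n-1}$. $\qquad\blacksquare$

## 3. Edges of arbitrary sizes

This section is not needed for Theorem 1. It shows that the same proof works without uniformity, once simple pairs are suitably weighted.

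**Theorem 2.** *Let $\mathcal H$ be a non-2-colorable hypergraph with nonempty edges. Then*
$$W(\mathcal H):=\sum_{(X,Y)\text{ simple}}\frac{(|X|-1)!\,(|Y|-1)!}{(|X|+|Y|-1)!}\ \ge\ 1.$$
*Equality holds if and only if, for some $n\geq 1$, there is a copy of $K^n_{2n-1}$ in $\mathcal H$ that contains both edges of every simple pair of $\mathcal H$.*

Here, as the definition dictates, $(X,X)$ is a simple pair when $|X|=1$.

*Proof.* Each summand is the probability that a random ordering separates $(X,Y)$. So the argument of Step 1 gives $W(\mathcal H)\ge1$, with equality only if every ordering separates exactly one pair. Since $W(K^n_{2n-1})=1$, the stated condition implies equality.

Conversely, suppose $W(\mathcal H)=1$. Choose a simple pair whose union $U$ is as small as possible. Let its edges have sizes $n\le k$, so that $|U|=n+k-1$.

We claim that Step 2 holds for every simple pair $(X,Y)$ with union $U$. Its proof does not use edge sizes up to and including (1). By (1), the pair $(X',Y)$ is simple and its union lies in $U$. Minimality gives $X'\cup Y=U$. Hence $A\subseteq X'$, and $X'=A\cup\{z\}$, as claimed.

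Now call a listing of $U$ good if its first $n$ vertices form an edge and its last $k$ vertices form an edge. These two edges meet exactly in the $n$th entry and have union $U$. As in Step 3, adjacent swaps preserve goodness, so every $n$-subset of $U$ is an edge. Since $|U|\ge 2n-1$, we obtain a copy of $K^n_{2n-1}$. Its simple pairs already contribute $1$ to $W(\mathcal H)$, and all summands are positive, so $\mathcal H$ has no other simple pairs. $\qquad\blacksquare$
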